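\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Anomalous $Z'$ bosons without long-lived charged fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gauge symmetry $X=Y_3+a(L_\mu-L_\tau)/6$, proposed by Davighi to explain the $b\to s\ell\ell$ data, is anomalous. Its known completion contains long-lived charged fermions and gives no reason for $m_e\ll m_\mu$. We show that for every $a\in\mathbb Z$ the anomalies are cancelled by six Dirac leptons of electric charge $-1$ or $0$, which need only the original scalar to become massive and which all decay through renormalisable couplings. They preserve the three lepton numbers and generate the muon mass, while an accidental symmetry forbids the electron mass at the renormalisable level. For all but finitely many $a$, we prove that this is the unique smallest completion with such masses and decays, allowing arbitrary representations. We also find a completion with independent electron and muon charges, as motivated by the revised measurement of $R_{K^{(*)}}$; it uses three right-handed neutrinos. Finally, for arbitrary integer charges, we show that the non-linear anomalies cost at most four extra massive Dirac fermions, and we determine which linear families of charges have decaying completions of bounded size.
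\end{abstract}

\section{Introduction}

A $Z'$ boson may couple to an anomalous current of Standard Model (SM) fermions, provided heavier fermions cancel the anomalies~\cite{Preskill}. Those fermions get their masses from the breaking of the new gauge symmetry, so they cannot be decoupled from the $Z'$. Their properties help decide whether the model is viable.

Davighi~\cite{Davighi} used this freedom to gauge $X=Y_3+a(L_\mu-L_\tau)/6$, where $Y_3$ is third family hypercharge~\cite{TFHM}. This symmetry mediates $b\to s\mu\mu$ transitions, singles out the third family Yukawa couplings and protects lepton flavour. He showed that for any integer $a$ its anomalies are cancelled by two charged Dirac fermions, made massive by one scalar $\Phi$ of charge $1/6$. Three problems remain.

\paragraph{1. Charged relics.}
For $a\geq8$ the pair has no renormalisable decays, and for even $a\neq0$ it must be multiply charged if its $X$ charges are to be multiples of $1/6$. Its cosmological viability was left open in~\cite{Davighi}, where a low reheating temperature, or an extra scalar for special values of $a$, was suggested.

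\paragraph{2. The light lepton masses.}
The electron and muon masses both come from dimension-7 operators of unspecified origin. They are therefore expected to be of the same order.

\paragraph{3. Couplings to electrons.}
LHCb now finds $R_K$ and $R_{K^*}$ compatible with the SM~\cite{LHCb}, which suggests that the $Z'$ should couple to electrons too. Among the anomaly-free `Plan B' models, an electron charge of about half the muon charge gives a nearly optimal fit~\cite{PlanB} (see also~\cite{PlanBcollider}). Those models allow the diagonal Yukawa couplings of all three families, so they do not explain why the third is heavy.

\subsection*{A solution with unstable leptons}

We address the first two problems with one set of six heavy leptons, which works for every $a$ and needs no new scalar (\S\ref{sec:six}). For all but finitely many $a$ it is the only set of this size or smaller in which every particle can decay. Nothing about lepton masses is assumed in deriving it, but it contains the messengers for a muon mass and none for an electron mass (\S\ref{sec:masses}). We treat the third problem in \S\ref{sec:three} and arbitrary charge assignments in \S\ref{sec:general}. Lifetimes and $b\to s\ell\ell$ coefficients are computed in \S\ref{sec:pheno}, and the longer proofs are in Appendix~\ref{app}.

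Several ingredients come from earlier work. The anomalies of massive pairs are those used in the study of discrete gauge anomalies~\cite{IR}. Batra, Dobrescu and Spivak~\cite{BDS} proved that any rational charge assignment has an anomaly-free extension; their general construction uses a number of singlets cubic in the charges, and leaves the masses to further scalars and higher-dimensional operators. Completions with few scalars are studied in~\cite{AABR,BGG}. For combinations of baryon and lepton numbers, operators mixing heavy and SM leptons are listed in~\cite{DNT}, and minimal spectra without such mixing are classified in~\cite{DNST}, where the cubic and gravitational anomalies are left to unspecified singlets. The idea that Froggatt--Nielsen messengers~\cite{FN} can themselves cancel anomalies appears in~\cite{clockwork,STZ,BDP}, and heavy leptons play a similar role in a recent axial $L_\mu-L_\tau$ model~\cite{Fang}. To our knowledge, the spectra and the minimality results below are new.

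\section{Gauging an anomalous $Y_3+\sum_i a_iL_i/6$ symmetry}\label{sec:charges}

We work with the integer charge
\begin{equation}\label{eq:X}
x:=6X=6Y_3+a_eL_e+a_\mu L_\mu+a_\tau L_\tau,\qquad a_e+a_\mu+a_\tau=0 .
\end{equation}
The quarks $(q_3,u_3,d_3)$ have $x=(1,4,-2)$ and the light quarks are neutral. The lepton doublets $\ell_{1,2,3}$ have $x=(a_e,a_\mu,a_\tau-3)$ and the singlets $e_{1,2,3}$ have $x=(a_e,a_\mu,a_\tau-6)$. The Higgs $h$ has $x=3$ and the SM singlet $\Phi$ has $x=1$. Hypercharge is normalised to $Y(e_i)=-1$. The model of~\cite{Davighi} is $(a_e,a_\mu,a_\tau)=(0,a,-a)$.

The four anomalies linear in $x$ vanish, because $Y_3$ and $L_i-L_j$ are separately anomaly-free. The other two are $\A_{YXX}=\sum\pm Yx^2$ and $\A_{XXX}=\sum\pm x^3$, summed over Weyl components with the sign of their chirality ($+$ for left-handed). The quarks contribute $(-27,-162)$, the third family leptons $(27-6a_\tau,\,a_\tau^3-54a_\tau+162)$, and each light lepton family $(0,a_i^3)$. Hence
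\begin{equation}\label{eq:SM}
\A_{YXX}^{\rm SM}=-6a_\tau,\qquad \A_{XXX}^{\rm SM}=\sum_i a_i^3-54a_\tau .
\end{equation}
For the model of~\cite{Davighi} these equal $6a$ and $54a$.

A heavy sector is a finite set of new Weyl multiplets, in any representations of the gauge group. Its size $W$ is the number of Weyl fermions, counting colour and isospin components. We ask three things of it.
\begin{enumerate}
\item All gauge and mixed gravitational anomalies cancel.
\item Its mass matrix, built from bare masses and Yukawa couplings to $\Phi$ or $\Phi^*$, is non-singular for generic couplings.
\item Each of its multiplets is connected to a SM fermion by a chain of gauge-invariant mass terms and Yukawa couplings to $\Phi$, $h$ or their conjugates.
\end{enumerate}
Condition 3 is necessary for all heavy particles to decay at the renormalisable level. If it fails, reversing the sign of every disconnected field is a symmetry, and the lightest odd particle is stable. For our models we check the decays directly in \S\ref{sec:decays}.

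\section{Anomaly cancellation at the TeV scale}\label{sec:UV}

We call a Dirac multiplet a \emph{link} if its two chiralities have the same SM representation and their charges obey
\begin{equation}
\eps:=x_L-x_R=\pm1 .
\end{equation}
A link gets its mass from $\Phi$ or $\Phi^*$. Let $u:=x_L+x_R$, which is odd for integer charges, and let $d$ be the dimension of its $SU(3)\times SU(2)_L$ representation. Its anomalies are
\begin{equation}\label{eq:link}
\A_{\rm grav}=\eps d,\qquad \A_{YYX}=\eps dY^2,\qquad \A_{YXX}=\eps dYu,\qquad \A_{XXX}=\tfrac14\eps d\,(3u^2+1),
\end{equation}
and its mixed non-abelian anomalies are $\eps$ times its Dynkin indices. For the model of~\cite{Davighi} the abelian and gravitational conditions become
\begin{equation}\label{eq:ACC}
\sum\eps d=0,\qquad \sum\eps dY^2=0,\qquad \sum\eps dYu=-6a,\qquad \sum\eps du^2=-72a .
\end{equation}

With two singlet links and $a\ne0$, the first two equations force opposite $\eps$ and, after charge conjugation, a common hypercharge $y$. The last two give $u_\pm=6y\mp3a/y$ for $\eps=\pm1$. This is the pair of~\cite{Davighi}.\footnote{The hypercharge of the pair is printed there as $y/6$. With $Y(e_i)=-1$, cancellation of $\A_{YXX}$ requires it to be $y$, and we use this corrected value.} Condition 3 requires $|y|=1$ and odd $a$. Taking $y=-1$, the $\eps=+1$ link has $x_L=(3a-5)/2$ and the other has $x_L=-(3a+7)/2$. For $a\geq9$ both differ from the charge of every $e_i$ by at least two, and neither link has a Higgs coupling. So the pair violates condition 3 for every $a\geq8$.

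\subsection{Six heavy leptons}\label{sec:six}

\begin{table}[t]
\centering
\begin{tabular}{c|c|cc|cc|c}
Field & $G_{\rm SM}$ & $x_L$ & $x_R$ & $\eps$ & $u$ & Flavour\\ \hline
$E_1$ & $(\mathbf1,\mathbf1,-1)$ & $0$ & $1$ & $-$ & $1$ & $e$\\
$E_2$ & $(\mathbf1,\mathbf1,-1)$ & $a-1$ & $a-2$ & $+$ & $2a-3$ & $\mu$\\
$E_3$ & $(\mathbf1,\mathbf1,-1)$ & $a-2$ & $a-3$ & $+$ & $2a-5$ & $\mu$\\
$E_4$ & $(\mathbf1,\mathbf1,-1)$ & $-a-5$ & $-a-4$ & $-$ & $-2a-9$ & $\tau$\\ \hline
$N_1$ & $(\mathbf1,\mathbf1,0)$ & $4$ & $3$ & $+$ & $7$ & $e$\\
$N_2$ & $(\mathbf1,\mathbf1,0)$ & $-a-1$ & $-a$ & $-$ & $-2a-1$ & $\tau$
\end{tabular}
\caption{The heavy sector for $X=Y_3+a(L_\mu-L_\tau)/6$, with $x=6X$.}\label{tab:six}
\end{table}

Consider instead the six links of Table~\ref{tab:six}. The signs $\eps$ sum to zero among the charged links and among the neutral links, which gives the first two equations of~\eqref{eq:ACC}. For the other two,
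\begin{align}
\sum\eps Yu&=1-(2a-3)-(2a-5)-(2a+9)=-6a,\\
\sum\eps u^2&=-1+(2a-3)^2+(2a-5)^2-(2a+9)^2+49-(2a+1)^2=-72a .
\end{align}
Thus all anomalies cancel for every $a$. The masses come from
\begin{align}\label{eq:mass}
-\mathcal L_{\rm mass}={}&y_1\overline{E_{1L}}\Phi^*E_{1R}+y_2\overline{E_{2L}}\Phi E_{2R}+y_3\overline{E_{3L}}\Phi E_{3R}+y_4\overline{E_{4L}}\Phi^*E_{4R}\nonumber\\
&+y_5\overline{N_{1L}}\Phi N_{1R}+y_6\overline{N_{2L}}\Phi^*N_{2R}+\text{h.c.},
\end{align}
and we write $M_j=y_j\langle\Phi\rangle$. The following terms are also gauge invariant for every $a$:
\begin{align}\label{eq:mix}
-\mathcal L_{\rm mix}={}&m_1\overline{E_{1L}}e_1+\kappa_1\overline{\ell_1}h^cN_{1R}\nonumber\\
&+\lambda_2\overline{E_{2L}}\Phi^*e_2+m_3\overline{E_{3L}}E_{2R}+\lambda_3\overline{\ell_2}hE_{3R}\nonumber\\
&+y_\tau\overline{\ell_3}he_3+\lambda_4\overline{E_{4L}}\Phi e_3+\kappa_2\overline{\ell_3}h^cN_{2R}+\text{h.c.}
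\end{align}
They connect each heavy field to a SM lepton. This proves the first half of our main result.

\begin{quote}\em
For every integer $a$, Table~\ref{tab:six} satisfies conditions 1--3. For all but finitely many $a$, every heavy sector satisfying conditions 1--3 has $W\geq12$, and Table~\ref{tab:six} is the only one with $W=12$.
\end{quote}
Here a field and its charge conjugate are identified. The second half is proved in Appendix~\ref{app:min}. Some exceptional values do occur: at $a=7$, for example, the original pair can mix with the muon and the tauon.

\subsection{Charging the electron}\label{sec:three}

Now let $a_e$ and $a_\mu$ be independent integers. As in~\cite{PlanB}, we add three right-handed neutrinos to the SM fermions to absorb the term $\sum a_i^3$ in~\eqref{eq:SM}. We give them shifted charges,
\begin{equation}\label{eq:nu}
x(\nu_{1,2,3})=(a_e+1,\ a_\mu+1,\ a_\tau-2).
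\end{equation}
The heavy sector consists of six Dirac singlets with $Y=-1$, whose charges $(x_L,x_R)$ are
\begin{equation}\label{eq:three}
\begin{aligned}
E_i&:\ (a_i-3,\,a_i-4), &\qquad F_i&:\ (a_i-3,\,a_i-3),\qquad i=e,\mu,\\
E_\tau&:\ (a_\tau-5,\,a_\tau-4), & F_\tau&:\ (a_\tau-3,\,a_\tau-2).
\end{aligned}
\end{equation}
There are two links of each sign, $F_{e,\mu}$ are vector-like, and the charges~\eqref{eq:nu} sum to zero. So the linear anomalies vanish. Adding up the SM and new fermions family by family, with the quarks counted in the third, gives
\begin{equation}
(\A_{YXX},\A_{XXX})=
\begin{cases}
(-2a_i+7,\ -24a_i+36), & i=e,\mu,\\
(-2a_\tau-14,\ -24a_\tau-72), & i=\tau .
\end{cases}
\end{equation}
Both totals vanish because $\sum a_i=0$.

For $i=e,\mu$ the terms $\overline{\ell_i}hF_{iR}$ and $\overline{E_{iL}}F_{iR}$ are allowed, and for the third family so are $\overline{E_{\tau L}}\Phi e_3$ and $\overline{F_{\tau L}}\Phi E_{\tau R}$. Hence \emph{the spectrum (\ref{eq:nu}, \ref{eq:three}) satisfies conditions 1--3 for all integers $a_e$ and $a_\mu$}. Appendix~\ref{app:three} derives it and shows that it is the smallest of its kind. The $\nu_i$ are not part of the heavy sector. Their masses require further structure, which we do not specify.

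\subsection{Arbitrary charge assignments}\label{sec:general}

Links also give information about any assignment of integer charges to the SM fields, even when all six anomalies are non-zero. We keep $x(\Phi)=1$. The following two statements are proved in Appendix~\ref{app:general}.

First, drop condition 3 and, as in~\cite{BDS}, use only SM singlets and the representations of the SM fermions. Let $W_{\min}$ be the smallest size of a sector satisfying conditions 1 and 2. Let $W_{\rm lin}$ be the same minimum when only the four linear anomalies have to cancel.
\begin{quote}\em
Both minima exist, and $W_{\rm lin}\leq W_{\min}\leq W_{\rm lin}+8$. The constant $8$ cannot be lowered.
\end{quote}
So the quadratic and cubic anomalies, however large, never cost more than four Dirac singlets.

Second, restore condition 3 and allow any representations. Take a family of charges $x=T+aV$, where $T$ and $V$ are fixed integer assignments to the SM fields.
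\begin{quote}\em
If $V$ is anomaly-free, conditions 1--3 can be met for all $a\in\mathbb Z$ with $W$ independent of $a$. If $V$ is anomalous, any given $W$ suffices for only finitely many $a$.
\end{quote}
For $V=\sum c_iL_i$ with $\sum c_i=0$, the cubic anomaly is $3c_ec_\mu c_\tau$. It is non-zero whenever electrons and muons have charges of the same sign. This is why \S\ref{sec:three} needs fields outside the heavy sector while \S\ref{sec:six} does not.

\section{Lepton masses and mixings}\label{sec:masses}

The quark sector can be taken over from~\cite{Davighi}. Its additional spurions carry quark flavour indices, so they have no renormalisable couplings to leptons.

\subsection{Charged lepton masses}

In the model of Table~\ref{tab:six}, all parameters in (\ref{eq:mass}, \ref{eq:mix}) can be made positive by rephasing fields. With $m_2=\lambda_2\langle\Phi\rangle$, the muon-flavoured singlets have the mass terms
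\begin{equation}\label{eq:matrix}
\begin{pmatrix}\overline{E_{2L}}&\overline{E_{3L}}\end{pmatrix}\mathcal M
\begin{pmatrix}e_2\\E_{2R}\\E_{3R}\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}m_2&M_2&0\\0&m_3&M_3\end{pmatrix}.
\end{equation}
The right-handed muon is the null vector $(M_2M_3,-m_2M_3,m_2m_3)$. Its last component couples to $\overline{\ell_2}h$, so to leading order in the electroweak vev $v$,
\begin{equation}\label{eq:ymu}
y_\mu=\frac{\lambda_3m_2m_3}{\sqrt{M_2^2M_3^2+m_2^2M_3^2+m_2^2m_3^2}}\approx\lambda_3\theta_2\theta_3 .
\end{equation}
Here and below $\tan\theta_j=m_j/M_j$, with $m_4=\lambda_4\langle\Phi\rangle$. The observed $y_\mu\approx6\times10^{-4}$ follows from, say, $\theta_2=\theta_3=0.1$ and $\lambda_3=0.06$.

We assume that the $\theta_j$ are small. This includes the two that involve bare masses, and it is technically natural, since setting any $m_j$ to zero restores a $U(1)$ symmetry. The $X$ couplings of the light leptons then agree with~\eqref{eq:X} up to terms quadratic in the mixing angles.

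The electron behaves differently. A common phase rotation of $e_1$, $E_{1L}$ and $E_{1R}$ leaves (\ref{eq:mass}, \ref{eq:mix}) invariant, and forbids an electron mass to all orders in these couplings. The electron Yukawa coupling has to come from heavier physics, for example through $\overline{\ell_1}he_1(\Phi^*/\Lambda)^3$. The three charged leptons thus get their masses from a direct coupling, from mixing at the scale $\langle\Phi\rangle$, and from a higher scale $\Lambda$. This accounts for the ordering $m_e\ll m_\mu\ll m_\tau$, although it does not predict the ratios.

\subsection{Lepton number symmetries}

The terms (\ref{eq:mass}, \ref{eq:mix}) conserve $L_e$, $L_\mu$ and $L_\tau$, with flavours assigned as in Table~\ref{tab:six}. For $a\geq5$, which includes the whole range $6\leq a\lesssim50$ found viable in~\cite{Davighi}, no other renormalisable lepton mass terms or Yukawa couplings exist. To see this, list the charged singlets by flavour:
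\[
x_L:\ \{0\},\ \{a-1,a-2\},\ \{-a-5\};\qquad
x_R:\ \{0,1\},\ \{a,a-2,a-3\},\ \{-a-6,-a-4\}.
\]
A bare mass or $\Phi$ coupling needs $|x_L-x_R|\leq1$, and a Higgs coupling needs $x_R\in\{-3,a-3,-a-6\}$. The neutral fields, written as left-handed, have charges $4,-3,-a-1,a$. Two of them can pair only if their charges sum to $0$ or $\pm1$, and a Higgs coupling needs a charge in $\{-3,-a-3,a\}$. For $a\geq5$ these rules return exactly the terms already written. The lepton numbers and the chiral symmetry of the electron are therefore accidental.

The same inspection shows that the model of \S\ref{sec:three} conserves all three lepton numbers whenever $a_e$ and $a_\mu$ are positive and differ by at least 5. In that model both $m_e$ and $m_\mu$ arise at dimension 7, as in~\cite{Davighi}.

\section{Phenomenological analysis}\label{sec:pheno}

\subsection{Heavy lepton decays}\label{sec:decays}

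A Dirac singlet $\Psi$ of mass $M\gg v$ with a coupling $\lambda\overline\ell h\Psi_R$ or $\lambda\overline\ell h^c\Psi_R$ decays to a SM lepton and a $W$, $Z$ or Higgs boson, with total width
\begin{equation}\label{eq:width}
\Gamma=\frac{|\lambda|^2M}{16\pi}.
\end{equation}
For $N_{1,2}$ we have $\lambda=\kappa_{1,2}$, and for $E_4$ we have $\lambda=y_\tau\sin\theta_4$. For the two heavy muon-flavoured states, $\lambda$ is $\lambda_3$ times their $E_{3R}$ component. This component is non-zero: $\mathcal M^T\mathcal M$ is tridiagonal with non-zero off-diagonal entries, so an eigenvector whose first or last entry vanished would vanish altogether.

The state $E_1$ has no Higgs coupling. However, $e_1$ and $E_{1R}$ differ in charge, so their mixing gives an off-diagonal coupling $(g_X/6)\sin\theta_1\cos\theta_1$ to the $X$ boson. The $Z$ inherits it through the mixing angle $\sin\theta_z\approx(g_X/g_Z)M_Z^2/M_{Z'}^2$, where $g_Z=2M_Z/v$~\cite{Davighi}. A chiral coupling $g$ to the $Z$ gives a width $g^2M^3/(32\pi M_Z^2)$ for $M\gg M_Z$. So even when $E_1\to eZ'$ is closed,
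\begin{equation}\label{eq:E1}
\Gamma(E_1\to eZ)\approx\frac{\sin^2\theta_1\cos^2\theta_1}{4608\pi}\,\frac{v^2M^3}{v_X^4},\qquad v_X:=\frac{M_{Z'}}{g_X}.
\end{equation}
The least favourable values in the ranges of~\cite{Davighi} are $M=1$~TeV and $v_X=15$~TeV. With $\theta_1=0.1$ they give $\Gamma\approx8\times10^{-10}$~GeV, a lifetime below $10^{-15}$~s. By~\eqref{eq:width}, the other states decay faster as long as $|\lambda|\gtrsim10^{-5}$. All six are then gone long before nucleosynthesis, whatever the reheating temperature.

In the model of \S\ref{sec:three}, the heavy electron- and muon-flavoured states generically have an $F_{iR}$ component. The tauon-flavoured mass matrix has the form~\eqref{eq:matrix}, so both heavy states have an $e_3$ component. All six decay according to~\eqref{eq:width}.

\subsection{The $b\to s\ell\ell$ coefficients}

Since the Higgs has $X=1/2$, the neutral vector mass terms are $\frac12g_X^2v_X^2X^2+\frac18v^2(g_ZZ-g_XX)^2$, to leading order in $v/v_X$. Take $g_ZZ-g_XX$ as one of the two independent fields. Then $X$ couples to $J_X+J_Z$, where $J_Z$ is the current of $T_3-s_w^2Q$, and integrating it out gives
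\begin{equation}
\Delta\mathcal L=-\frac{1}{2v_X^2}(J_X+J_Z)^2 .
\end{equation}
Let $J_X\supset\frac16\xi_{sb}\,\overline s\gamma^\rho P_Lb$ in the mass basis. At tree level, neglecting heavy lepton mixing, the coefficients for $\ell=e,\mu$ are
\begin{equation}
\Delta C_9^\ell=K\left[a_\ell-\tfrac32(1-4s_w^2)\right],\qquad \Delta C_{10}^\ell=\tfrac32K,\qquad K=-\frac{\xi_{sb}}{36\,\mathcal N v_X^2},
\end{equation}
with $\mathcal N=\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{e^2}{16\pi^2}$. The terms independent of $a_\ell$ come from $Z$ exchange. Because $1-4s_w^2$ is small, $\Delta C_9^e/\Delta C_9^\mu\approx a_e/a_\mu$, and \S\ref{sec:three} allows any rational value of $a_e/a_\mu$. For example, $(a_e,a_\mu,a_\tau)=(5,10,-15)$ has the ratio of charges singled out in~\cite{PlanB}, conserves lepton flavour, and allows renormalisable SM Yukawa couplings for the third family only.

\section{Discussion}

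Long-lived charged fermions are not a necessary consequence of gauging $Y_3+a(L_\mu-L_\tau)/6$. With the same scalar, six heavy leptons cancel the anomalies for every integer $a$ and can all decay promptly. Except at finitely many $a$, asking for the smallest such sector fixes it completely, and that sector generates the muon mass but not the electron mass. The collider signature changes from heavy charged tracks to leptons accompanied by electroweak bosons or a $Z'$.

The uniqueness statement has two limitations. It refers to the scalars $h$ and $\Phi$ of~\cite{Davighi}, and other scalars can reduce the number of fermions. Also, we have not listed the exceptional values of $a$, so smaller sectors may exist at particular values in the phenomenological range. Table~\ref{tab:six} itself is valid at those values too.

\subsection*{Outlook}

We have not fitted either model to current data. A non-zero electron charge brings in LEP-2 and $Z$-pole constraints, and a global fit is needed to learn whether the model of \S\ref{sec:three} describes the data as well as those of~\cite{PlanB}. Neutrino masses, and the origin of the light quark Yukawa couplings, also remain open in both models.

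\appendix
\section{Anomaly algebra}\label{app}

\subsection{Reduction to links}\label{app:links}

\emph{A heavy sector with integer charges that satisfies condition 2 can be partitioned into links, fully vector-like pairs, and self-conjugate multiplets with $x=0$.} Only the links contribute to the $U(1)_X$ anomalies.

Write all multiplets as left-handed. By Schur's lemma, the mass matrix is a matrix in multiplet space that pairs conjugate SM representations. A non-zero term in its determinant gives a permutation $\pi$ such that $j$ and $\pi(j)$ have conjugate SM representations and $x_j+x_{\pi(j)}\in\{0,\pm1\}$. An even cycle of $\pi$ splits into adjacent pairs, each of which is a link or is vector-like. In an odd cycle the SM representation is self-conjugate. Some member has $x=0$, since otherwise the signs of the charges would alternate around the cycle. Remove that member and pair up the rest.

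\subsection{The smallest sector for $Y_3+a(L_\mu-L_\tau)/6$}\label{app:min}

Suppose conditions 1--3 hold and $W\leq12$.

\paragraph{Separating powers of $a$.}
Follow the chains of condition 3 outwards from the SM. The central $\mathbb Z_6$ that acts trivially on SM fields acts trivially on each heavy field. So a colourless multiplet of isospin $j$ has $Y\in j+\mathbb Z$, and a colour triplet isosinglet has $Y\in\pm\frac13+\mathbb Z$. Up to conjugation, each step changes $Y$ by at most $\frac12$ and $x$ by an integer of size at most 3. Hence $|Y|\leq7$, and
\[
x=\sigma a+k,\qquad\sigma\in\{0,\pm1\},\qquad k\in\mathbb Z,\quad|k|\leq42 .
\]
For $|a|>87$ this decomposition is unique, and every mass term and Yukawa coupling conserves $\sigma$.

Apply \S\ref{app:links}. Each link has $u=2\sigma a+w$ with $w$ odd, and $\sum d\leq6$. There are finitely many possible lists of links, each link being specified by its SM representation and $(\eps,\sigma,w)$. For each list, the equations~\eqref{eq:ACC} are polynomial in $a$. Discard the finitely many $a$ that solve one of these equations without it being an identity. For every remaining $a$ we may compare coefficients:
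\begin{align}
\sum\eps d&=0, & \sum\eps dY^2&=0, & \sum\eps d\sigma^2&=0,\label{eq:A1}\\
\sum\eps dY\sigma&=-3,\label{eq:A2}\\
\sum\eps dYw&=0, & \sum\eps d\sigma w&=-18, & \sum\eps dw^2&=0 .\label{eq:A3}
\end{align}
Conjugating a link reverses $(Y,\sigma,w)$ and preserves $\eps$.

\paragraph{All links are singlets.}
If one link is charged under a non-abelian factor, another of opposite $\eps$ must be too. The $SU(2)$ indices for dimensions $2,3,4$ are in the ratio $1:4:10$. With $\sum d\leq6$ this leaves two possibilities.

The first is two colour triplets or two isospin triplets, of opposite $\eps$. Then~\eqref{eq:A1} gives $|Y_1\sigma_1|=|Y_2\sigma_2|$ and~\eqref{eq:A2} gives $Y_1\sigma_1-Y_2\sigma_2=-1$. So $|Y_1|=\frac12$, which neither kind of triplet allows.

The second is two doublets (1, 2) of opposite $\eps$, possibly with two singlets (3, 4) of opposite $\eps$. If the singlets are absent, set their $Y$ and $\sigma$ to zero. The equation $2(\sigma_1^2-\sigma_2^2)+\sigma_3^2-\sigma_4^2=0$ forces $\sigma_1^2=\sigma_2^2$ and $\sigma_3^2=\sigma_4^2$. The equation $2(Y_1^2-Y_2^2)+Y_3^2-Y_4^2=0$ forces $Y_3\equiv Y_4\pmod 2$. Since $2Y_1$ and $2Y_2$ are odd,
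\[
\sum\eps dY\sigma=(2Y_1\sigma_1-2Y_2\sigma_2)+(Y_3\sigma_3-Y_4\sigma_4)
\]
is even, contradicting~\eqref{eq:A2}.

\paragraph{There are six links.}
All links are now singlets with integer $Y$. Divide them into the classes $\sigma=0$ and $\sigma\neq0$. By~\eqref{eq:A1}, $\sum\eps=0$ in each class, and the sum of all hypercharges is even. By~\eqref{eq:A2}, the sum of hypercharges in the class $\sigma\neq0$ is odd. So it is odd in both classes, and each class has a positive even number of links.

Suppose each has two. Conjugate the $\sigma\ne0$ links to $\sigma=1$. Their hypercharges obey $Y_+-Y_-=-3$, so one of them has $|Y|\geq2$. Also $|Y_+^2-Y_-^2|\geq3$, so by~\eqref{eq:A1} one of the $\sigma=0$ links has $|Y|\geq2$. On a chain from such a singlet to the SM, the first Higgs coupling leads to a doublet with $|Y|\geq\frac32$ and the same $|\sigma|$. This doublet is not a SM field, is not part of a link and is not self-conjugate. It therefore belongs to a vector-like pair, which has four Weyl components. Each class needs its own pair, so $W\geq16$, a contradiction.

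Hence there are six links, $W=12$, and there are no other heavy fields. Without heavy doublets, condition 3 requires $|Y|\leq1$. Conjugate the charged links to $Y=-1$. Equation~\eqref{eq:A2} needs at least three charged links with $\sigma\neq0$, and each class has an odd number of charged links. So the class $\sigma\neq0$ has three charged links, each with $\eps=\sigma$, and one neutral link. The class $\sigma=0$ has one charged and one neutral link. By $\sum\eps Y^2=0$, the values of $(\sigma,\eps)$ for the charged links are
\[
\text{(I)}\ \ (0,+),\,(1,+),\,(-1,-),\,(-1,-)\qquad\text{or}\qquad
\text{(II)}\ \ (0,-),\,(1,+),\,(1,+),\,(-1,-).
\]

\paragraph{Fixing the charges.}
A link has $k_{L,R}=(w\pm\eps)/2$. A charged link couples directly to the SM only if $|x_L-x(e_i)|\leq1$ or $x_R=x(\ell_i)-3$ for some $i$. This means
\begin{equation}\label{eq:attach}
\begin{array}{c|c}
(\sigma,\eps)&w\\ \hline
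(0,+)\text{ or }(1,+)&-5,\,-3,\,-1,\,1\\
(0,-)&-7,\,-1,\,1,\,3\\
(-1,-)&-13,\,-11,\,-9
\end{array}
\end{equation}
Two charged links can couple to each other only if they have equal $\sigma$. In cases (I) and (II) they then have equal $\eps$, and need $|w-w'|\leq4$.

In case (I), both $\eps=+1$ links must couple directly, so their $w$ sum to at least $-10$. One of the other two couples directly and has $w\leq-9$. The last then has $w\leq-5$, so these two sum to at most $-14$. But $\sum\eps Yw=0$ says that the two sums are equal. This excludes case (I).

In case (II), call the four values $w_e,w_1,w_2,w_\tau$ in the order listed. Both $w_e$ and $w_\tau$ must appear in~\eqref{eq:attach}. The two neutral links lie in different classes, so each must couple directly to a lepton doublet. After conjugation if necessary, each has $x_R=x(\ell_i)+3$. The one with $\sigma=0$ has $\eps=+1$, and so $w=7$. The other has $\eps=-1$, and so $(\sigma,w)=(1,5)$ or $(-1,-1)$. Put $z=\sigma w\in\{1,5\}$ for this link. Equations~\eqref{eq:A3} read
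\begin{equation}
w_1+w_2=w_e+w_\tau,\qquad w_1+w_2+w_\tau-z=-18,\qquad w_1^2+w_2^2=w_e^2+w_\tau^2+z^2-49 .
\end{equation}
The first two give $w_e-z=-18-2w_\tau\in\{0,4,8\}$. Since $w_e-z\leq2$, we must have $w_\tau=-9$ and $w_e=z=1$. Then $w_1+w_2=-8$ and $w_1^2+w_2^2=34$, so $\{w_1,w_2\}=\{-3,-5\}$. These are the charges of Table~\ref{tab:six}, which completes the proof.

\subsection{Independent electron and muon charges}\label{app:three}

Consider spectra of the following form. There are three right-handed neutrinos of charges $a_i+r_i$. The heavy fields are Dirac singlets with $Y=-1$, each with charges equal to some $a_i$ plus constants. All constants are integers independent of the $a_i$. We show that (\ref{eq:nu}, \ref{eq:three}) is the unique smallest such spectrum satisfying conditions 1--3 for all $a_e$ and $a_\mu$.

Write $u=2a_i+w$ for a link of flavour $i$. Let $n_i=\sum\eps$ and $S_i=\sum\eps w$ within each flavour, and let $P=\sum\eps w^2$ over all links. The $YYX$ anomaly requires $\sum n_i=0$. By (\ref{eq:SM}, \ref{eq:link}), the non-linear conditions are
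\begin{align}
0&=6a_\tau+\sum_i(2n_ia_i+S_i),\\
0&=-54a_\tau+\sum_i\left[3(n_i-r_i)a_i^2+3(S_i-r_i^2)a_i-r_i^3\right]+\tfrac34P ,
\end{align}
identically on the plane $\sum a_i=0$. The first gives $n_e=n_\mu=n_\tau+3$, so $n_i=(1,1,-2)$, and also $\sum S_i=0$. The three squares $a_i^2$ are linearly independent on the plane, so the second gives $r_i=n_i$. Its linear terms give $S_e-1=S_\mu-1=S_\tau-22$, so $S_i=(-7,-7,14)$. Its constant term gives $P=-8$.

The tauon flavour needs at least two links. A lone link of electron or muon flavour has $w=-7$ and by~\eqref{eq:attach} does not couple to the SM. So each flavour needs at least two Dirac fermions. If each has exactly two, the second field of electron or muon flavour is vector-like, with some charge $a_i+k$. It couples to the link only for $-5\leq k\leq-2$, and to the SM only for $k=-3$ or $|k|\leq1$. Hence $k=-3$. The two tauon-flavoured links obey $w+w'=-14$ and $w^2+w'^2=106$, so $\{w,w'\}=\{-5,-9\}$. This is~\eqref{eq:three}.

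\subsection{Arbitrary charges}\label{app:general}

\paragraph{The bound on $W_{\min}$.}
Let $Q,U,D,L,E$ be the sums of the charges of all multiplets of each SM type, with a minus sign for those of opposite chirality to the SM field. The three linear gauge anomalies vanish exactly when
\begin{equation}\label{eq:lin}
2Q-U-D=0,\qquad3Q+L=0,\qquad2Q+U+E=0 .
\end{equation}
A link of type $d$, $\ell$ or $e$ changes just one of these expressions, by $\pm1$. A neutral link changes none of them and shifts $\A_{\rm grav}$ by $\pm1$. So $W_{\rm lin}$ exists, and clearly $W_{\min}\geq W_{\rm lin}$.

Add a sector of size $W_{\rm lin}$. Since $x^2\equiv x\pmod2$, the total $\A_{YXX}$ is congruent to $Q+D+L+E$ modulo 2. So is the sum of the three expressions in~\eqref{eq:lin}, and hence $\A_{YXX}$ is even. Two singlet links with $Y=-1$ and opposite $\eps$ have no linear anomalies. They contribute $u_--u_+$ to $\A_{YXX}$, which can be any even number, so they can cancel it. Since $x^3\equiv x\pmod6$ and $\A_{\rm grav}=0$, the remaining cubic anomaly is $6p$ for an integer $p$. Two neutral links with $(\eps,u)=(+,2p-1)$ and $(-,2p+1)$ contribute $-6p$ and nothing else. (Two massive pairs of large charge are used for the same purpose in~\cite{CGK}.) Thus $W_{\min}\leq W_{\rm lin}+8$.

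For sharpness, take the model of~\cite{Davighi} with even $a\neq0$, where $W_{\rm lin}=0$. By \S\ref{app:links} and $\sum\eps d=0$, a sector with $W<8$ would contain exactly two links, both singlets. They would need $Y=-1$ and $u_\pm=-6\pm3a$. These values are even, which is impossible, so $W_{\min}=8$.

\paragraph{Families of bounded size.}
Fix $W$. By condition 3 the heavy fields have bounded SM quantum numbers and integer charges of size $O(|a|)$. By \S\ref{app:links} and~\eqref{eq:link}, their linear, quadratic and cubic anomalies are $O(1)$, $O(|a|)$ and $O(a^2)$. The SM anomalies are polynomials in $a$, in which the coefficients of $a$, $a^2$ and $a^3$ respectively are the anomalies of $V$. Cancellation for infinitely many $a$ forces all of these to vanish.

Conversely, suppose $V$ is anomaly-free. We use chains of the kind found in~\cite{clockwork,STZ}. To each SM multiplet $f$, attach $|T_f|$ links in its SM representation. The first contains a field of opposite chirality to $f$ and the same charge, together with a field of the same chirality whose charge is one unit closer to $aV_f$. Repeat from that field until the charge $aV_f$ is reached. Bare masses connect successive links to each other and to $f$, so conditions 2 and 3 hold. The anomalies telescope to those of $aV$, which vanish, and the size does not depend on $a$. For $T=6Y_3$ this construction uses $W=72$, including coloured fermions, against $W=12$ for Table~\ref{tab:six}.

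\end{document}
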